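# A short proof of blowup for the biharmonic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Boulenger–Lenzmann theorem on finite-time blowup for radial solutions of the mass-supercritical biharmonic nonlinear Schrödinger equation. The fourth-order commutator expansion and the Hessian estimates of earlier proofs are replaced by one identity for the radial Laplacian. All cases of the theorem, including the energy-critical one, then reduce to the sign of one quadratic polynomial. The same identity gives the remaining blowup theorems of Boulenger and Lenzmann without their Riesz bivariance, and with a better bound on the blowup rate.

## 1. Introduction

### Setting

Consider
$$
iu_t=\Delta^2u-\mu\Delta u-|u|^{2\sigma}u,\qquad u(0)=u_0\in H^2(\mathbb R^d), \tag{1}
$$
where $d\ge2$, $\mu\in\mathbb R$, $\sigma>0$, and $s_c:=\frac d2-\frac2\sigma\in[0,2]$. Write $p=2\sigma+2$, $\mu_\pm=\max(\pm\mu,0)$ and $\|\cdot\|=\|\cdot\|_{L^2}$. The mass and energy are
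$$
M(v)=\|v\|^2,\qquad E_\mu(v)=\tfrac12\|\Delta v\|^2+\tfrac\mu2\|\nabla v\|^2-\tfrac1p\|v\|_p^p .
$$
Put $m=M(u_0)$ and $E=E_\mu(u_0)$.

Apart from textbook facts, we quote only the local theory, exactly as [3] does (see [13], and also [5]). Equation (1) has a unique maximal solution $u\in C(I;H^2)$, with $I=(-T_-,T)$. It conserves mass and energy, and it is radial if $u_0$ is. If $T<\infty$, then $u$ *blows up*, in the sense that
$$
\lim_{t\uparrow T}\|\Delta u(t)\|=\infty\quad(s_c<2),\qquad 
\int_0^T\!\!\int|u|^{\frac{2(d+4)}{d-4}}\,dx\,dt=\infty\quad(s_c=2).
$$

A *ground state* $Q$ is an optimizer of
$$
\|v\|_p^p\le C\|\Delta v\|^{d\sigma/2}\|v\|^{p-d\sigma/2}. \tag{2}
$$
For $s_c<2$ it lies in $H^2$ and is normalized by $\Delta^2Q+Q=|Q|^{2\sigma}Q$. For $s_c=2$, (2) is Sobolev's inequality, and $Q\in\dot H^2$ is normalized by $\Delta^2Q=|Q|^{2\sigma}Q$. Factors with exponent zero are omitted throughout.

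### The main theorem

**Theorem 1.** *Let $d\ge2$, $0<s_c\le2$ and $\sigma\le4$. Let $u_0\in H^2$ be radial, and assume one of the following.*

*(i) $E<-\dfrac{d}{16s_c}\,\mu_-^2\,m$. For $\mu\ge0$ this means $E<0$.*

*(ii) $\mu\ge0$, $E\ge0$, and*
$$
E^{s_c}m^{2-s_c}<E_0(Q)^{s_c}M(Q)^{2-s_c},\qquad
\|\Delta u_0\|^{s_c}\|u_0\|^{2-s_c}>\|\Delta Q\|^{s_c}\|Q\|^{2-s_c}.
$$

*Then $I$ is bounded. In particular, $u$ blows up in finite time.*

This contains the main theorem of Boulenger and Lenzmann [3, Theorem 1]. It also contains its energy-critical counterpart [3, Theorem 4], where $\sigma\le4$ is automatic. They prove (i) with an unspecified constant $\varkappa(d,\sigma)$ in place of $d/(16s_c)$, and (ii) for $\mu=0$. The case $\mu>0$ of (ii) is due to V. D. Dinh [5].

### Earlier proofs and what is new

The proof in [3] adapts the localized virial method of Ogawa and Tsutsumi [12]. Its core is the expansion, by iterated commutators,
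$$
[\Delta^2,\,2\nabla\phi\cdot\nabla+\Delta\phi]
=8\,\partial_{kl}\,\phi_{lj}\,\partial_{jk}+4\,\partial_k(\Delta\phi)_{kl}\,\partial_l+2\,\partial_k(\Delta^2\phi)\,\partial_k+\Delta^3\phi .
$$
The leading term contracts three Hessians, and a further computation is needed to compare it with $\|\Delta u\|^2$. The later treatments known to me, including [2, 5, 7] and the 2026 papers [4, 6], rest on this expansion or quote the estimate derived from it.

We keep the localized virial and Strauss's inequality, and we keep the idea from [3] of concluding by a superlinear differential inequality. The proof is simpler in three ways.

1. **There is no fourth-order expansion.** The virial generator $A$ is skew, so $(\Delta^2u,Au)=(\Delta u,[\Delta,A]u)$. We use radial symmetry at this point instead of expanding further. On radial functions, $[\Delta,A]$ is a scalar function times $\Delta$, plus lower-order terms. The leading term is therefore a weighted integral of $|\Delta u|^2$, and no Hessian estimate is needed.

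2. **One argument covers all cases.** In [3] the virial estimate is closed separately in three cases, and again at the energy-critical exponent. Here each hypothesis keeps $\|\Delta u(t)\|$ in a half-line on which one quadratic polynomial is negative. The sharp constant in (2) is never computed.

3. **The last step is one line.** The arctangent of the virial decreases at a fixed rate. This replaces the waiting time, the integral inequality and the ODE comparison of [3].

The complete proof occupies Sections 2 and 3. It includes the passage from smooth functions to $H^2$ solutions, which [3] omits.

### Two by-products

The other two theorems of [3] use a second, nonlocal functional, the localized Riesz bivariance. Sections 4 and 5 show that it is not needed.

**Theorem 2.** *Let $d\ge2$, $\mu\in\mathbb R$, $0<s_c\le2$ and $\sigma<4$. Put $\alpha=\frac{4-\sigma}{\sigma(d-1)}\in(0,1)$. If $u$ is radial and $T<\infty$, then*
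$$
\int_t^T(T-s)\|\Delta u(s)\|^2\,ds\le C(u_0,d,\sigma,\mu)\,(T-t)^{2-\frac4{3+\alpha}}\qquad(0\le t<T).
$$

The exponent equals $\frac{2\beta}{1+\beta}$ with $\beta=\frac{1+\alpha}2=\alpha+\frac{s_c}{d-1}$. So Theorem 2 contains [3, Theorem 2], which assumes $d\ge3$, $s_c<2$ and $\sigma<\min\{\frac3d+\frac12,\frac6d\}$. Our $\beta$ is larger than the one produced by the proof there. To my knowledge, both the exponent and the range are new.

**Theorem 3.** *Let $d\ge2$, $\sigma=4/d$ and $\mu\ge0$. If $u_0$ is radial and $E<0$, then $I$ is bounded.*

This contains [3, Theorem 3], which for $\mu=0$ still allows blowup in infinite time. That alternative was recently excluded by L. Dinh [4], so only the proof is new here.

## 2. The virial identity

Write $r=|x|$ and $(f,g)=\operatorname{Re}\int\bar fg\,dx$. Let $a(r)$ be real, and suppose that the vector field $a(r)x/r$ is smooth on $\mathbb R^d$ and bounded together with all its derivatives. Its divergence is $h=a'+(d-1)a/r$. Hence the operator
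$$
A=a\,\partial_r+\tfrac12h
$$
is skew: $(Av,w)=-(v,Aw)$. Define
$$
V(t)=\tfrac12(iu,Au)=\tfrac12\operatorname{Im}\int a\,\bar u\,u_r\,dx .
$$

**Lemma.** *If $u\in C(I;H^2)$ is a radial solution of (1), then $V\in C^1(I)$ and*
$$
V'=2\int a'|\Delta u|^2+\mu\int a'|u_r|^2-\frac\sigma p\int h|u|^p+\mathcal R, \tag{3}
$$
*where $\mathcal R=2(\Delta u,a''u_r)+\frac12\big(\Delta u-\frac\mu2u,\,(\Delta h)u\big)$.*

*Proof.* **The computation.** Let $v$ be radial and belong to every $H^k$. From $\Delta=\partial_r^2+\frac{d-1}r\partial_r$ we get
$$
\begin{aligned}
{}[\Delta,a\partial_r]v&=2a'v_{rr}+\Big(a''+(d-1)\big(\tfrac{a'}r+\tfrac a{r^2}\big)\Big)v_r,\\
[\Delta,\tfrac12h]v&=\Big(a''+(d-1)\big(\tfrac{a'}r-\tfrac a{r^2}\big)\Big)v_r+\tfrac12(\Delta h)v .
\end{aligned}
$$
Adding the two lines gives
$$
[\Delta,A]v=2a'\Delta v+2a''v_r+\tfrac12(\Delta h)v=2\operatorname{div}(a'\nabla v)+\tfrac12(\Delta h)v .
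$$
Since $A$ is skew, $(\Delta^2v,Av)=(\Delta v,[\Delta,A]v)$ and $(\Delta v,Av)=\frac12(v,[\Delta,A]v)$. So, with $L=\Delta^2-\mu\Delta$,
$$
(Lv,Av)=2\int a'|\Delta v|^2+\mu\int a'|v_r|^2+\mathcal R(v). \tag{4}
$$
With $f(v)=|v|^{2\sigma}v$, one integration by parts gives
$$
(f(v),Av)=\int\Big(\frac ap\,\partial_r|v|^p+\frac h2|v|^p\Big)=\frac\sigma p\int h|v|^p. \tag{5}
$$
The form $(iv,Aw)$ is symmetric in $v$ and $w$. For a smooth solution we therefore have $V'=(iu_t,Au)=(Lu-f(u),Au)$, which is (3).

**Passage to $H^2$ solutions.** We first check that $A$ maps $H^2_{\rm rad}$ boundedly into $L^p$. For smooth radial $v$ we have $r^{d-1}v_r=\int_0^r\Delta v\,s^{d-1}ds$, so Cauchy–Schwarz gives $|v_r|\le Cr^{1-d/2}\|\Delta v\|$. Since $|a|\le C_a\min(r,1)$, $d\ge2$ and $\sigma(d-4)\le4$, it follows that
$$
|av_r|^p\le C_a\|\Delta v\|^{2\sigma}\big(|v_r|^2+|v_r/r|^2\big).
$$
Here $v_r/r$ is the second derivative of $v$ in a direction orthogonal to $x$. Thus $\|av_r\|_p\le C_a\|v\|_{H^2}$. Sobolev's embedding handles $hv$, and density gives the claim. In particular, (5) extends to $H^2_{\rm rad}$.

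Now let $v=e^{\varepsilon\Delta}u$. It is radial and lies in $C^1(I;H^k)$ for every $k$, and
$$
\frac d{dt}\,\tfrac12(iv,Av)=(Lv,Av)-\big(e^{\varepsilon\Delta}f(u),Av\big).
$$
Insert (4), integrate in time and let $\varepsilon\to0$. At each time, $v\to u$ in $H^2$, $Av\to Au$ in $L^p$, and $e^{\varepsilon\Delta}f(u)\to f(u)$ in $L^{p'}$. All these norms are bounded locally uniformly in $t$. Dominated convergence and (5) give the integrated form of (3). The right side of (3) is continuous in $t$, so the lemma follows. ∎

We also use Strauss's inequality [14] for radial $v\in H^1$:
$$
r^{d-1}|v(r)|^2\le2\int_r^\infty|v||v_r|\,s^{d-1}ds\le C\|v\|\|\nabla v\|. \tag{6}
$$
To prove it, integrate $\partial_s|v|^2$ over $(r,\infty)$ and use $r\le s$.

## 3. Proof of Theorem 1

Put $y(t)=\|\Delta u(t)\|$, so that $\|\nabla u\|^2\le\sqrt m\,y$. From now on, constants $C$ may depend on $d,\sigma,\mu,u_0$, but not on $t$ or on the radius $R$ introduced below.

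### Step 1. A differential inequality

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $R>0$ take $a(r)=\int_0^r\chi(s/R)\,ds$. Then
$$
0\le a\le2R,\qquad 0\le a'\le1,\qquad h\ge0,\qquad h=d\ \text{ for } r\le R .
$$
By scaling, $|a''|\le C/R$ and $|\Delta h|\le C/R^2$. Hence (3) gives
$$
V'\le\Big[2y^2+\mu_+\|\nabla u\|^2-\frac{d\sigma}p\|u\|_p^p\Big]+C\int_{r>R}|u|^p+CR^{-1}y^{3/2}+CR^{-2}(1+y).
$$
By conservation of energy, the bracket equals
$$
d\sigma E-\sigma s_c\,y^2+\big(\mu_+-\tfrac{d\sigma}2\mu\big)\|\nabla u\|^2 .
$$
Since $d\sigma>2$, this is at most
$$
G(y):=d\sigma\Big(E+\frac{\mu_-\sqrt m}2\,y-\frac{s_c}d\,y^2\Big).
$$
By (6), $\int_{r>R}|u|^p\le m\sup_{r>R}|u|^{2\sigma}\le CR^{-\sigma(d-1)}y^{\sigma/2}$. So for every $R>0$,
$$
V'\le G(y)+C\Big(R^{-1}y^{3/2}+R^{-2}(1+y)+R^{-\sigma(d-1)}y^{\sigma/2}\Big),
\qquad |V|\le CR\,y^{1/2}. \tag{7}
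$$
The second bound is Cauchy–Schwarz. Hypotheses (i) and (ii) have not yet been used.

### Step 2. The sign of $G$

*Claim: $y(t)$ stays in a half-line $[y_*,\infty)$ on which $G<0$.*

The maximum of $G$ is $d\sigma\big(E+\frac d{16s_c}\mu_-^2m\big)$. Under (i) this is negative, and we take $y_*=0$.

Under (ii) we use the usual trapping argument (cf. [8]). It needs Pohozaev's identity
$$
\tfrac1p\|Q\|_p^p=\tfrac2{d\sigma}\|\Delta Q\|^2,\qquad\text{that is,}\qquad E_0(Q)=\tfrac{s_c}d\|\Delta Q\|^2. \tag{8}
$$
For $s_c=2$, this follows by pairing the equation for $Q$ with $Q$. For $s_c<2$, the Euler–Lagrange equation of (2) is
$$
\frac{p\,f(Q)}{\|Q\|_p^p}=\frac{d\sigma}2\,\frac{\Delta^2Q}{\|\Delta Q\|^2}+\text{const}\cdot Q .
$$
Also $f(Q)=\Delta^2Q+Q$, and the Fourier transform shows that $Q$ and $\Delta^2Q$ are linearly independent. Comparing the coefficients of $\Delta^2Q$ gives (8).

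If $s_c<2$, replace $Q$ by $\lambda^{2/\sigma}Q(\lambda x)$, with $\lambda$ chosen so that $M(Q)=m$. This preserves optimality in (2), the identity (8), and both products in (ii). For every $s_c\in(0,2]$, hypothesis (ii) now says
$$
E<E_0(Q),\qquad y(0)>y_*:=\|\Delta Q\|.
$$
Suppose $y(t)=y_*$ at some time. The optimality of $Q$ gives $\|u(t)\|_p\le\|Q\|_p$. Then $E\ge E_0(u(t))\ge E_0(Q)$, a contradiction. By continuity, $y>y_*$ on $I$. Finally, $\mu_-=0$ and (8) give $G\le d\sigma(E-E_0(Q))<0$ on $[y_*,\infty)$. This proves the claim.

### Step 3. Conclusion

On $[y_*,\infty)$ the function $G(y)/(1+y^2)$ is continuous and negative, and its limit at infinity is $-\sigma s_c<0$. So it is at most $-2\delta$ for some $\delta>0$.

Since $\sigma\le4$ and $\sigma(d-1)\ge1$, the error term in (7) is at most $CR^{-1}(1+y^2)$ for $R\ge1$. Fix $R$ so large that $C/R\le\delta$. The two bounds in (7) then give
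$$
V'\le-\delta(1+y^2)\le-c\,(1+V^2)\quad\text{on } I,
$$
for some $c>0$. Thus $(\arctan V)'\le-c$, and $I$ has length at most $\pi/c$. ∎

## 4. Proof of Theorem 2

As in [9] and [3], we choose $R$ to be a power of $T-t$. In place of a variance functional we use a test function in time, in the manner of [10].

Let $0<R\le1$. By Young's inequality, for every $\eta>0$,
$$
R^{-1}y^{3/2}+R^{-2}(1+y)\le\eta y^2+C_\eta R^{-4},\qquad
R^{-\sigma(d-1)}y^{\sigma/2}\le\eta y^2+C_\eta R^{-4/\alpha}.
$$
Also $G(y)\le C-\frac12\sigma s_cy^2$ and $1\le R^{-4}\le R^{-4/\alpha}$. So (7) yields
$$
c\,y^2\le-V'+CR^{-4/\alpha}, \tag{9}
$$
with $c>0$ independent of $R$.

Suppose first that $\ell:=T-t\le\min(1,T/2)$. Put $t_0=t-\ell$, take $t_1\in(t,T)$, and let $\zeta(s)=(s-t_0)(t_1-s)$. Multiply (9) by $\zeta$ and integrate by parts on $[t_0,t_1]$:
$$
c\int\zeta y^2\le\int\zeta'V+C\ell^3R^{-4/\alpha}.
$$
By (7) and Young's inequality,
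$$
|\zeta'V|\le C\ell R\,y^{1/2}\le\tfrac c2\,\zeta y^2+C(\ell R)^{4/3}\zeta^{-1/3}.
$$
Since $\int\zeta^{-1/3}\le C\ell^{1/3}$, we obtain
$$
\int_{t_0}^{t_1}\zeta y^2\le C\big(R^{4/3}\ell^{5/3}+\ell^3R^{-4/\alpha}\big).
$$
Choose $R=\ell^{\alpha/(3+\alpha)}\le1$. Both terms in parentheses then equal $\ell^{3-4/(3+\alpha)}$. On $[t,t_1]$ we have $\zeta(s)\ge\ell(t_1-s)$. Dividing by $\ell$ and letting $t_1\uparrow T$ proves the estimate for $t$ near $T$. Since $y$ is continuous on $[0,T)$, enlarging $C$ covers the remaining $t$. ∎

*Remark.* Baruch, Fibich and Mandelbaum [1] describe, by asymptotics and numerics, collapsing rings with width $\lambda\sim(T-t)^{1/(3+\alpha)}$, radius $\lambda^\alpha$ and amplitude $\lambda^{-2/\sigma}$. Such a ring has $\|\Delta u\|^2\sim\lambda^{-4}$, so it would attain the exponent in Theorem 2. We do not prove that these rings exist.

## 5. Proof of Theorem 3

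At $s_c=0$ the polynomial $G$ loses its quadratic term. Following an idea of [11] and [4], we recover a weighted version of that term by letting $1-a'$ vanish only at the origin, to fourth order. Identity (3) and inequality (6) replace the Hessian estimates and the dyadic decomposition of [4].

For $R\ge1$ take
$$
a(r)=\int_0^r\frac{ds}{1+(s/R)^4},\qquad b(r)=\min(r/R,1).
$$
Near the origin, $a/r$ and $h$ are power series in $(r/R)^4$. So the Lemma applies, and
$$
0\le a\le2Rb,\quad 1-a'\ge\tfrac12b^4,\quad |d-h|\le Cb^4,\quad |a''|\le\frac{Cb^3}R,\quad|\Delta h|\le\frac{Cb^2}{R^2}.
$$
Put $Z=\|b^2\Delta u\|$ and $z=\|bu_r\|$. Then $|V|\le CRz$. Since $d\sigma=4$ and $\mu\ge0$, (3) and conservation of energy give
$$
V'\le4E-Z^2+C\int b^4|u|^p+CR^{-1}Zz+CR^{-2}(1+Z).
$$

An integration by parts shows that
$$
z^2=-(u,\,b^2\Delta u+2bb'u_r)\le\sqrt m\,(Z+2z),
$$
so $z^2\le C(1+Z)$.

Since $b$ is nondecreasing, the first inequality in (6) gives $b\,r^{d-1}|u|^2\le Cz$. As $b\le r/R$, it follows that $b^d|u|^2\le CR^{1-d}z$. Hence
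$$
\int b^4|u|^p=\int\big(b^d|u|^2\big)^\sigma|u|^2\le CR^{-\sigma(d-1)}z^\sigma .
$$

Here $\sigma\le2\le\sigma(d-1)$. Altogether,
$$
V'\le4E-Z^2+CR^{-1}(1+Z^2),\qquad V^2\le CR^2(1+Z).
$$
Since $E<0$, a large fixed $R$ gives $V'\le-c(1+V^2)$ for some $c>0$. As before, $I$ has length at most $\pi/c$. ∎

## References

1. G. Baruch, G. Fibich, E. Mandelbaum, *Ring-type singular solutions of the biharmonic nonlinear Schrödinger equation*, Nonlinearity 23 (2010); arXiv:1001.4619.
2. D. Bonheure, J.-B. Castéras, T. Gou, L. Jeanjean, *Strong instability of ground states to a fourth order Schrödinger equation*, Int. Math. Res. Not. (2019); arXiv:1703.07977.
3. T. Boulenger, E. Lenzmann, *Blowup for biharmonic NLS*, Ann. Sci. Éc. Norm. Supér. (4) 50 (2017), 503–544. Comparisons refer to the preprint arXiv:1503.01741.
4. L. Dinh, *Finite-time blow-up of radial negative-energy solutions for the mass-critical biharmonic nonlinear Schrödinger equation*, arXiv:2612.08503.
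5. V. D. Dinh, *Dynamics of radial solutions for the focusing fourth-order nonlinear Schrödinger equations*, Nonlinearity 34 (2021); arXiv:2001.03022.
6. S. Fu, S. Zhu, *Sharp thresholds of instability for the biharmonic nonlinear Schrödinger equations*, arXiv:2611.02354.
7. T. Gou, *Blowup of cylindrically symmetric solutions for biharmonic NLS*, arXiv:2205.08167.
8. J. Holmer, S. Roudenko, *A sharp condition for scattering of the radial 3D cubic nonlinear Schrödinger equation*, Comm. Math. Phys. 282 (2008), 435–467.
9. F. Merle, P. Raphaël, J. Szeftel, *On collapsing ring blow-up solutions to the mass supercritical nonlinear Schrödinger equation*, Duke Math. J. 163 (2014), 369–431.
10. E. Mitidieri, S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).
11. N. U. C. Nguyen, V. D. Dinh, *Finite-time blow-up for the four-dimensional mass-critical quadratic nonlinear Schrödinger system without mass resonance*, arXiv:2608.18453.
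12. T. Ogawa, Y. Tsutsumi, *Blow-up of $H^1$ solution for the nonlinear Schrödinger equation*, J. Differential Equations 92 (1991), 317–330.
13. B. Pausader, *Global well-posedness for energy critical fourth-order Schrödinger equations in the radial case*, Dyn. Partial Differ. Equ. 4 (2007), 197–225.
14. W. A. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.
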